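\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\crefname{conjecture}{Conjecture}{Conjectures}
\Crefname{conjecture}{Conjecture}{Conjectures}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ff}{\mathbb{F}}
\DeclareMathOperator{\sgn}{sgn}

\title[The B\'ar\'any--Larman conjecture for primes]{A direct proof of the topological B\'ar\'any--Larman conjecture for primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{B\'ar\'any--Larman conjecture; colorful Tverberg theorem; chessboard complex; mapping degree.}
\subjclass[2020]{Primary 52A35; Secondary 55M25}

\begin{document}

\begin{abstract}
Sober\'on recently deduced the topological B\'ar\'any--Larman conjecture for a prime number of parts from the optimal colorful Tverberg theorem. We give a short, self-contained proof that does not use that theorem. The usual test map of a counterexample would have nonzero degree on a certain cycle. However, once its domain is collapsed the map misses a point of the sphere, so it is null-homotopic.
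\end{abstract}

\maketitle

\section{Introduction}

The colorful version of Tverberg's theorem proposed by B\'ar\'any and Larman has been open since 1992. Call a set of colored points \emph{rainbow} if no two of its points share a color.

\begin{conjecture}[B\'ar\'any, Larman 1992 \cite{BL92}]\label{conj:BL}
Let $r,d\ge 1$. If $r(d+1)$ points of $\rr^d$ are colored with $d+1$ colors, each used $r$ times, then they can be split into $r$ rainbow sets whose convex hulls have a common point.
\end{conjecture}

In this note we give a simpler proof of the following theorem, which settles the prime case even for continuous maps.

\begin{theorem}[Sober\'on 2026 \cite{Sob26}]\label{thm:main}
Let $p$ be prime, let $d\ge1$, and let $K=A_1*\dots*A_{d+1}$ be the join of $d+1$ discrete sets of size $p$. Every continuous map $f:K\to\rr^d$ satisfies $f(x_1)=\dots=f(x_p)$ for some points $x_1,\dots,x_p$ that lie in pairwise disjoint faces of $K$.
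\end{theorem}

The faces of $K$ are the rainbow sets for the color classes $A_1,\dots,A_{d+1}$, and any $p$ pairwise disjoint faces can be enlarged to a partition of the vertices into $p$ faces. Hence the affine case of \cref{thm:main} is \cref{conj:BL} for $r=p$.

Without colors, $(r-1)(d+1)+1$ points suffice for a partition into $r$ parts with intersecting convex hulls, by Tverberg's theorem \cite{Tve66}. The planar case of \cref{conj:BL} and Lov\'asz's proof for $r=2$ both appear in \cite{BL92}. \v{Z}ivaljevi\'c and Vre\'cica \cite{ZV92} brought chessboard complexes into the problem, and found $r$ disjoint rainbow sets with intersecting convex hulls when $r$ is prime and each color is used $2r-1$ times. The case of \cref{conj:BL} in which $r+1$ is prime follows from the optimal colorful Tverberg theorem, whose central case we recall for comparison only.

\begin{theorem}[Blagojevi\'c, Matschke, Ziegler 2015 \cite{BMZ15}]\label{thm:BMZ}
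The conclusion of \cref{thm:main} holds if $K$ is replaced by the join of $d+1$ discrete sets of size $p-1$ and one further vertex.
\end{theorem}

Short proofs of \cref{thm:BMZ}, based on a degree computation, were found by Vre\'cica and \v{Z}ivaljevi\'c \cite{VZ11} and by Blagojevi\'c, Matschke, and Ziegler \cite{BMZ11}. Sober\'on's proof of \cref{thm:main}, the only earlier one we know, starts from \cref{thm:BMZ}. He restricts that theorem to the $d$-skeleton by a dimension count, constructs inductively a map from this skeleton to $K$ that repairs the faces with a repeated color, and checks that the repair preserves disjointness.

We keep only the two standard facts at the base of that route, the degree computation and the dimension count, and we prove both below. \cref{thm:BMZ}, its skeleton version, and the repair map are all replaced by an elementary collapse of the square chessboard complex.

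The collapse itself is not new. In \cite[Prop.~4.1]{BMZ15} it is used to show that the standard test map scheme fails for \cref{conj:BL}, since the equivariant map that one hopes to rule out does exist. Our observation is that the same collapse makes the test map of any counterexample null-homotopic, which no equivariant map can be. The details are in \cref{sec:main}.

The argument rests on the fact that $p$ does not divide $((p-1)!)^{d+1}$. This fails for every composite number, so we obtain no new cases of \cref{conj:BL}.

\section{Proof of \texorpdfstring{\cref{thm:main}}{Theorem 1}}\label{sec:main}

We work with the usual space of $p$-tuples of disjoint rainbow sets \cite{ZV92,Mat03}. The idea is to deform this space until the first $p-1$ sets use at most $p-2$ points of each color between them. They then have too few vertices to intersect under a generic map.

Write $[p]=\{1,\dots,p\}$ and call its elements \emph{labels}. The \emph{chessboard complex} $\Delta_i$ has vertex set $A_i\times[p]$, and its faces are the partial matchings between $A_i$ and $[p]$. Let
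\[
X=\Delta_1*\dots*\Delta_{d+1}.
\]
A face of $X$ is the same as a tuple $(\sigma_1,\dots,\sigma_p)$ of pairwise disjoint, possibly empty, faces of $K$, where $\sigma_j$ is the set of points with label $j$. A point of this face is a formal convex combination $\lambda_1x_1\oplus\dots\oplus\lambda_px_p$, where $x_j$ lies in the simplex $\sigma_j$ and terms with $\lambda_j=0$ are ignored.

Let $\Sigma$ be the space of $(d+1)\times p$ matrices that have nonnegative entries of total sum $1$ and a zero in every row. It is the join of $d+1$ copies of the boundary of the simplex on $[p]$, one for each row, so it is a sphere of dimension
\[
n=(p-1)(d+1)-1.
\]
The cycle $\omega=(1\;2\;\cdots\;p)$ generates an action of $\zz_p$ on $X$ by permuting labels, and on $\Sigma$ by permuting columns. The action on the nonempty faces of $X$ is free, because no face gives two labels to the same point.

We begin with the dimension count. It is the usual general position argument, also used in \cite[Lemma~1]{Sob26}.

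\begin{lemma}\label{lem:generic}
Every continuous map $K\to\rr^d$ is a uniform limit of continuous maps $f$ with the following property. If $\sigma_1,\dots,\sigma_{p-1}$ are pairwise disjoint faces of $K$ with at most $(p-2)(d+1)$ vertices in total, then $f(\sigma_1)\cap\dots\cap f(\sigma_{p-1})=\emptyset$.
\end{lemma}

\begin{proof}
Approximate the given map by a map $f$ that is affine on each simplex of a fine subdivision of $K$. Only nonempty faces $\sigma_j$ matter, so we may assume $p\ge3$. For simplices $\tau_j\subseteq\sigma_j$ of the subdivision, consider the polytope
\[
\bigl\{\bigl(f(x_j)-f(x_{p-1})\bigr)_{j=1}^{p-2} : x_1\in\tau_1,\dots,x_{p-1}\in\tau_{p-1}\bigr\}\subset\rr^{(p-2)d}.
\]
We need it to miss the origin. Its dimension is at most
\[
\sum_{j=1}^{p-1}\dim\sigma_j\le(p-2)(d+1)-(p-1)<(p-2)d.
\]
The $\tau_j$ share no vertices, so we can translate the polytope in any direction by moving the images of the vertices of the subdivision. Missing the origin is therefore an open and dense condition on these images. There are finitely many such conditions, and an arbitrarily small perturbation satisfies them all.
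\end{proof}

Next comes the degree computation of \cite{VZ11,BMZ11}. The cycles $z_i$ in its proof are the orientation cycles of the $(p-1)\times p$ chessboard complexes \cite{BLVZ94}.

\begin{lemma}\label{lem:degree}
No continuous $\zz_p$-equivariant map $\Phi:X\to\Sigma$ is null-homotopic.
\end{lemma}

\begin{proof}
We use coefficients in $\ff_p$, where $\sgn\omega=(-1)^{p-1}=1$. In particular, $\omega$ acts trivially on $H_n(\Sigma)$. For each $i$, pick distinct points $a_{i,1},\dots,a_{i,p-1}\in A_i$ and put
\[
z_i=\sum_{\pi\in S_p}\sgn(\pi)\,\bigl\langle(a_{i,1},\pi(1)),\dots,(a_{i,p-1},\pi(p-1))\bigr\rangle .
\]
This is a reduced cycle of $\Delta_i$: when the $k$-th vertex is deleted, the terms of $\pi$ and $\pi\circ(k\;p)$ cancel. Also, $\omega z_i=\sgn(\omega)z_i=z_i$. Thus $z=z_1*\dots*z_{d+1}$ is an invariant $n$-cycle of $X$. Since the action on faces is free, choosing one term of $z$ from each orbit gives a chain $c$ with
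\[
z=c+\omega c+\dots+\omega^{p-1}c.
\]
We also regard $z$ and $c$ as singular chains, using the displayed order of the vertices.

Let $M\subset X$ be the $n$-dimensional subcomplex that supports $z$. The rule $(a,j)\mapsto j$, applied in each join factor, defines an equivariant simplicial map $\xi:M\to\Sigma$. Since $\sgn(\pi)\langle\pi(1),\dots,\pi(p)\rangle=\langle1,\dots,p\rangle$, this rule sends the term of $\pi$ in $z_i$ to the term of $\partial\langle1,\dots,p\rangle$ that omits $\pi(p)$. So it sends $z_i$ to $(p-1)!\,\partial\langle1,\dots,p\rangle$, and
\[
\xi_*[z]=((p-1)!)^{d+1}[\Sigma]\neq0 .
\]

It remains to compare $\Phi$ with $\xi$. As $\Sigma$ is $(n-1)$-connected, we can build an equivariant homotopy between them on the $(n-1)$-skeleton of $M$, one orbit of faces at a time. By the homotopy extension property, applied to one $n$-face in each orbit, $\Phi|_M$ is homotopic to an equivariant map $\Psi$ that equals $\xi$ on this skeleton. Then $w=\Psi_\#c-\xi_\#c$ is a cycle, and
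\[
\Phi_*[z]-\xi_*[z]=\sum_{k=0}^{p-1}\omega^k_*[w]=p[w]=0 .
\]
Hence $\Phi_*[z]\ne0$ in $H_n(\Sigma)$.
\end{proof}

The collapse now connects the two lemmas.

\begin{proof}[Proof of \cref{thm:main}]
Suppose that $f$ is a counterexample. The $p$-tuples of points in pairwise disjoint faces of $K$ form a compact set, so every continuous map close enough to $f$ is also a counterexample. We may therefore assume that $f$ has the property in \cref{lem:generic}.

For $x=\lambda_1x_1\oplus\dots\oplus\lambda_px_p\in X$, let $F(x)$ be the $(d+1)\times p$ matrix whose $j$-th column is $\lambda_j\,(1,f(x_j))$. Since $f$ is a counterexample, these columns are not all equal. Subtracting from each row its smallest entry thus leaves a nonzero matrix, which we scale to have total sum $1$. This defines a continuous equivariant map $\Phi:X\to\Sigma$. We show that it is null-homotopic.

A matching in $\Delta_i$ that uses exactly the labels $1,\dots,p-1$ leaves just one point of $A_i$ unmatched. It is therefore contained in a unique larger face, the perfect matching that gives this point the label $p$. Each perfect matching arises exactly once in this way. Removing all these pairs of faces is a sequence of elementary collapses. What remains is the complex $\Gamma_i$ of matchings that use at most $p-2$ of the labels $1,\dots,p-1$. Taking joins, we see that $X$ deformation retracts onto $Y=\Gamma_1*\dots*\Gamma_{d+1}$, and every face $(\sigma_1,\dots,\sigma_p)$ of $Y$ satisfies
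\begin{equation}\label{eq:count}
|\sigma_1|+\dots+|\sigma_{p-1}|\le(p-2)(d+1).
\end{equation}

Let $q\in\Sigma$ be the matrix whose first row is $\frac1{p-1}(1,\dots,1,0)$ and whose other rows are zero. If $\Phi(x)=q$, then the first $p-1$ columns of $F(x)$ are equal and $\lambda_1=\dots=\lambda_{p-1}>\lambda_p\ge0$. It follows that $f(x_1)=\dots=f(x_{p-1})$. By \eqref{eq:count} and the choice of $f$, this cannot happen for $x\in Y$. So $\Phi$ maps $Y$ into the contractible space $\Sigma\setminus\{q\}$. Since $X$ deformation retracts onto $Y$, the map $\Phi$ is null-homotopic, contradicting \cref{lem:degree}.
\end{proof}

\subsection*{Disclosure of AI use}
The argument was found, and this note was written, by a large language model. No step depends on a computer calculation.

\begin{thebibliography}{BLV\v{Z}94}

\bibitem[BL92]{BL92}
I.~B\'ar\'any and D.~G. Larman, \emph{A colored version of Tverberg's theorem}, J. London Math. Soc. (2) \textbf{45} (1992), 314--320.

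\bibitem[BLV\v{Z}94]{BLVZ94}
A.~Bj\"orner, L.~Lov\'asz, S.~T. Vre\'cica, and R.~T. \v{Z}ivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. (2) \textbf{49} (1994), 25--39.

\bibitem[BMZ11]{BMZ11}
P.~V.~M. Blagojevi\'c, B.~Matschke, and G.~M. Ziegler, \emph{Optimal bounds for a colorful Tverberg--Vre\'cica type problem}, Adv. Math. \textbf{226} (2011), 5198--5215. arXiv:0911.2692.

\bibitem[BMZ15]{BMZ15}
P.~V.~M. Blagojevi\'c, B.~Matschke, and G.~M. Ziegler, \emph{Optimal bounds for the colored Tverberg problem}, J. Eur. Math. Soc. \textbf{17} (2015), 739--754. arXiv:0910.4987.

\bibitem[Mat03]{Mat03}
J.~Matou\v{s}ek, \emph{Using the Borsuk--Ulam theorem}, Universitext, Springer, 2003.

\bibitem[Sob26]{Sob26}
P.~Sober\'on, \emph{The topological B\'ar\'any--Larman conjecture for prime numbers}, preprint (2026). arXiv:2609.37876.

\bibitem[Tve66]{Tve66}
H.~Tverberg, \emph{A generalization of Radon's theorem}, J. London Math. Soc. \textbf{41} (1966), 123--128.

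\bibitem[V\v{Z}11]{VZ11}
S.~T. Vre\'cica and R.~T. \v{Z}ivaljevi\'c, \emph{Chessboard complexes indomitable}, J. Combin. Theory Ser. A \textbf{118} (2011), 2157--2166. arXiv:0911.3512.

\bibitem[\v{Z}V92]{ZV92}
R.~T. \v{Z}ivaljevi\'c and S.~T. Vre\'cica, \emph{The colored Tverberg's problem and complexes of injective functions}, J. Combin. Theory Ser. A \textbf{61} (1992), 309--318.

\end{thebibliography}

\end{document}
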